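\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cp}{\mathbb{C}\mathrm{P}^1}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\Gr}{\operatorname{Gr}}

\title[Geometric triangulations and Delaunay flips]{Complex projective surfaces,\\ geometric triangulations and Delaunay flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a triangulation of a complex projective surface geometric if each face is a M\"obius image of a spherical, Euclidean or hyperbolic geodesic triangle. We prove that the Delaunay flip algorithm, started from any geometric triangulation and run in any order, terminates. The number of flips is bounded in terms of the number of edges and the smallest angle, and nothing is assumed about the holonomy or the developing map. As an application, we extend Veech's triangulation theorem from affine to projective surfaces: a finite set is the vertex set of a geometric triangulation exactly when its complement contains no immersed Hopf annulus of angle $\pi$. We also exhibit cross-ratio data on which the algorithm runs forever. These results answer a question of Despr\'e, Perrot and Pouget.
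\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a non-empty finite subset of a closed oriented surface $S$ of genus $g\geq 1$. A \textit{complex projective structure} on $S$ is given by charts with values in $\cp$ that differ by M\"obius maps. It has no lengths or geodesics, but it does have circles. Each face of a triangulation with vertex set $V$ therefore has a circumdisk in $\cp$. Each edge $e$ has an angle $\theta(e)$ between the two adjacent circumdisks, which is the argument of the cross-ratio of the four surrounding vertices.

The triangulation is \textit{Delaunay} if $\theta(e)\geq 0$ for every edge. The \textit{flip algorithm} chooses an edge with $\theta(e)<0$, replaces it by the other diagonal of its quadrilateral, and repeats. This procedure goes back to Lawson (\cite{Law}). It is known to terminate for geodesic triangulations of Euclidean cone surfaces (\cite{ILTC}, \cite{BS}) and of closed hyperbolic surfaces (\cite{DST}). Those proofs use the metric to confine the algorithm to a finite set of triangulations.

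Recently, Despr\'e, Perrot and Pouget \cite{DPP} took up this problem for projective surfaces, encoded by cross-ratios as in the work of Lam (\cite{Lam}). They ask whether a Delaunay triangulation can be computed from an arbitrary triangulation with its cross-ratios, and what conditions make the flip algorithm terminate. The difficulties they identify are that empty disks need not be relatively compact, and that no analogue of a geodesic triangulation was available. They prove termination when the input is obtained by inserting at most one point in each face of a triangulation that is already Delaunay and has compact circumdisks.

We use the following analogue of a geodesic triangulation. A triangulation is \textit{geometric} if each face develops onto a M\"obius image of a convex geodesic triangle in the sphere, the Euclidean plane or the hyperbolic plane (see \S3). The geometry may change from face to face, and the circumdisks need not lift to the surface. Our main result is:

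\begin{thm}[Flip theorem]\label{thm1}
Let $\tau$ be a geometric triangulation of a complex projective surface, with $E$ edges and with all corner angles at least $\varepsilon$. Any edge with $\theta(e)<0$ can be flipped, and the result is again a geometric triangulation of the same surface.

Moreover, every sequence of such flips starting from $\tau$ has length at most
\begin{equation}\label{bound}
\min\left\{E\cdot 2^{\pi/\varepsilon},\ 4E^2(\pi/\varepsilon)^{E}\right\},
\end{equation}
and every edge it creates has intersection number less than $\pi/\varepsilon-1$ with $\tau$. In particular the flip algorithm, run in any order, ends at a Delaunay triangulation.
\end{thm}

\noindent\textit{Remark.} The proof does not need the projective structure to extend over the vertices, so it also covers cone surfaces, affine surfaces and branched projective structures. A face can be subdivided at an interior point by geodesics of its own geometry. Hence the theorem applies after inserting any number of points in the faces of a geometric triangulation.

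\medskip

The proof in \S4 uses neither a metric nor a compactness argument. We regard $\sum\theta(e)\,e$ as a signed bending lamination, and show that a flip never decreases its intersection number with an arc.

For affine surfaces, a theorem of Veech says that the only obstruction to a geodesic triangulation is an affine cylinder of angle at least $\pi$ (see \cite{Vee} and the account in \cite{DFG}). In \S5 we prove the projective version. A \textit{Hopf annulus of angle $\pi$} is the quotient of the upper half-plane by a map $z\mapsto tz$ with $t>1$. An \textit{empty disk} is an open round disk in the universal cover $\widetilde S$ that contains no lift of a point of $V$.

\begin{thm}\label{thm2}
For a complex projective structure on $S$, the following are equivalent:
\begin{enumerate}
\item $V$ is the vertex set of a geometric triangulation;
\item $V$ is the vertex set of a geometric Delaunay triangulation;
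\item every empty disk is relatively compact in $\widetilde S$;
\item no Hopf annulus of angle $\pi$ immerses projectively in $S\setminus V$.
\end{enumerate}
\end{thm}

Thus a geometric triangulation exists precisely when the empty disks have the compactness property that is at issue in \cite{DPP}. For $g\geq 2$, almost every projective structure satisfies these conditions for all $V$, although some do not (Corollary \ref{generic}).

The proof of Theorem \ref{thm2} applies Thurston's grafting construction to the punctured surface $S\setminus V$, and reads off the ends of the resulting hyperbolic surface from the developing map. This follows the treatment of poles by Gupta and Mj in \cite{GM}. It also identifies the output of the algorithm:

\begin{thm}\label{thm3}
If $\tau$ is a geometric Delaunay triangulation with vertex set $V$, then $\sum_{e\in\tau}\theta(e)\,e$ is the grafting lamination of $S\setminus V$. In particular, $\tau$ is unique up to isotopy and flips of edges with $\theta(e)=0$. Any two geometric triangulations with vertex set $V$ are joined, up to isotopy, by finitely many flips through geometric triangulations.
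\end{thm}

In \S6 we return to cross-ratio data. Deciding whether given data come from a geometric triangulation is a linear feasibility problem (Proposition \ref{linear}). Some such condition is needed, because for arbitrary data the algorithm can fail to terminate (Proposition \ref{example}). We do not claim that it fails for all non-geometric data.

\section{Background}

We collect the facts about grafting and arcs that will be used later. The proof of Theorem \ref{thm1} needs only \S2.4.

\subsection{Round disks}
Let $Y$ be a projective surface whose fundamental group is finitely generated and non-abelian, and let $\dev:\widetilde Y\to\cp$ be its developing map. A \textit{round disk} in $\widetilde Y$ is an open set that $\dev$ maps homeomorphically onto an open round disk. If two round disks meet, then $\dev$ is injective on their union.

An \textit{ideal point} of a round disk $D$ is a point of $\partial\dev(D)$ at which $(\dev|_D)^{-1}$ has no continuous extension with values in $\widetilde Y$. The disk $D$ is maximal for inclusion exactly when it has at least two ideal points. Its \textit{core} is then the convex hull of these points in the Poincar\'e metric of $D$.

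\subsection{Grafting}
Let $X$ be a hyperbolic surface. Grafting along a geodesic with weight $\theta$ cuts the universal cover along each lift of the geodesic and inserts a lune of angle $\theta$. The construction extends to measured geodesic laminations $\lambda$, and we write $\Gr_\lambda X$ for the resulting projective surface. The closure of a component of the complement of $\widetilde\lambda$ in $\widetilde X$ is called a \textit{plaque}.

If $X$ is complete and has finite area, then $\lambda$ is the union of a compactly supported lamination and finitely many isolated leaves that run from cusp to cusp. This follows from the structure theorem for geodesic laminations (\S I.4.2 of \cite{CEG}), since a leaf of positive weight cannot spiral.

\subsection{Thurston's theorem}
We need the following form of Thurston's theorem. See \cite{KT}, \cite{KP}, \cite{Baba}, and \S2.4 of \cite{GM}.

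\begin{thm}\label{thurston}
There is a unique pair $(X,\lambda)$ with $Y=\Gr_\lambda X$. Here $X$ is a hyperbolic surface with interior homeomorphic to $Y$, possibly with geodesic boundary leaves of infinite weight. Moreover:
\begin{itemize}
\item[(a)] The cores of the maximal disks partition $\widetilde Y$.
\item[(b)] The equivariant collapsing map $\kappa:\widetilde Y\to\widetilde X$ takes each core isometrically onto a leaf or a plaque, and each plaque is the image of exactly one core. On any round disk, $\kappa$ is $1$-Lipschitz for the Poincar\'e metric.
\item[(c)] There is a $1$-Lipschitz bending map $\beta:\widetilde X\to\HH^3$, equivariant for the holonomy. If $x$ lies in the core of $D$, then $\beta(\kappa(x))$ is the orthogonal projection of $\dev(x)$ to the plane bounded by $\partial\dev(D)$.
\end{itemize}
\end{thm}

\subsection{Arcs and intersection numbers}
Triangulations of $(S,V)$ may have loops and multiple edges, so they are ideal triangulations of $S\setminus V$. An \textit{arc} is an isotopy class of essential simple arcs in $S\setminus V$ with ends in $V$.

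Fix an auxiliary complete hyperbolic metric of finite area on $S\setminus V$, so that lifts of arcs are represented by geodesics in $\HH^2$. For two such lifts, set
\[
\iota(\tilde a,\tilde e)=\begin{cases}1&\text{if they cross,}\\ -1&\text{if they coincide,}\\ 0&\text{otherwise.}\end{cases}
\]
For arcs $a$ and $e$, let $\iota(a,e)=\sum_{\tilde e}\iota(\tilde a,\tilde e)$, where $\tilde a$ is one fixed lift of $a$ and $\tilde e$ runs over the lifts of $e$. This is the geometric intersection number if $a\neq e$, and $\iota(e,e)=-1$. The convention is that of denominator vectors in cluster algebras (\textit{cf.}\ \cite{FST}).

\section{Circular triangles and geometric triangulations}

In this section we define the objects in Theorem \ref{thm1} and record two identities between their angles.

\subsection{Circular triangles}
Let $D\subset\cp$ be an open round disk, and choose three points of $\partial D$. Join each pair by a circular arc in $D$, called a \textit{side}. The \textit{inclination} of a side is the angle in $(0,\pi)$ that it makes with the arc of $\partial D$ having the same endpoints and omitting the third point.

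\begin{defn}\label{tri}
The three sides form a \textit{circular triangle} with \textit{circumdisk} $D$ if their inclinations satisfy $\alpha_i+\alpha_j<\pi$ for all $i\neq j$.
\end{defn}

When a vertex is sent to $\infty$, the two sides at that vertex become diverging half-lines. Hence the sides meet only at the vertices, and they bound a Jordan domain in $D$. Its corner angles are
\begin{equation}\label{corner}
\gamma_k=\pi-\alpha_i-\alpha_j,\qquad \{i,j,k\}=\{1,2,3\}.
\end{equation}

\noindent\textit{Remark.} Since $2\alpha_i=\pi+\gamma_i-\gamma_j-\gamma_k$, the possible corner angles are the positive triples with $\gamma_j+\gamma_k<\pi+\gamma_i$. These are exactly the angles of hyperbolic, Euclidean and convex spherical triangles. A triangle of circular arcs with angles less than $\pi$ is determined by its angles up to a M\"obius map. So Definition \ref{tri} agrees with the description in \S1. Linear angle coordinates of this kind were used by Rivin (\cite{Riv}) and Leibon (\cite{Lei}) for Euclidean and hyperbolic surfaces.

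\subsection{Geometric triangulations}
Take finitely many circular triangles, and pair their sides by M\"obius maps that place the two triangles on opposite sides of the common arc. The result is a closed triangulated surface $(S,V)$ with a projective structure on $S\setminus V$.

\begin{defn}
A triangulation obtained in this way is a \textit{geometric triangulation} of the resulting projective surface. If an edge $e$ has inclinations $\alpha$ and $\alpha'$ in the two adjacent faces, its \textit{bending angle} is
\begin{equation}\label{theta}
\theta(e)=\pi-\alpha-\alpha'\in(-\pi,\pi).
\end{equation}
\end{defn}

Develop the two faces $T,T'$ adjacent to $e$ so that $e$ is a ray from $0$ to $\infty$, with $T$ on its right. Let $p$ and $q$ be the third vertices of $T$ and $T'$. We call this the \textit{standard position}. The circumdisks are now half-planes. The face $T$ lies in the sector of angle $\pi-\alpha$ between the ray through $p$ and $e$, and $T'$ lies in the sector of angle $\pi-\alpha'$ between $e$ and the ray through $q$. These sectors have total angle $\pi+\theta(e)<2\pi$. We obtain:

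\begin{lem}\label{quad}
Two adjacent faces develop injectively onto a Jordan domain. The cross-ratio $X(e):=-q/p$ has argument $\theta(e)$.
\end{lem}

\subsection{Angle sums}
Consider a path that crosses edges $e_1,\dots,e_m$ in order, with $m\geq1$, and leaves each intermediate face by a side other than the one by which it entered. Between $e_i$ and $e_{i+1}$ it cuts off a corner, of angle $\gamma^{(i)}$. Let $\alpha_-$ be the inclination of $e_1$ in the first face, and $\alpha_+$ that of $e_m$ in the last face. Equations \eqref{corner} and \eqref{theta} give
\begin{equation}\label{open}
\sum_{i=1}^m\theta(e_i)=\pi-\alpha_--\alpha_++\sum_{i=1}^{m-1}\gamma^{(i)}.
\end{equation}
For a closed path of the same kind they give
\begin{equation}\label{closed}
\sum_{i=1}^m\theta(e_i)=\sum_{i=1}^m\gamma^{(i)}>0.
\end{equation}

\section{Proof of Theorem \ref{thm1}}

Throughout this section, the projective structure is not required to extend over $V$.

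\subsection{Flipping an edge}
The following lemma includes the case $\theta(e)=0$, which will be used in \S5.

\begin{lem}\label{flip}
Let $e$ be an edge of a geometric triangulation with $\theta(e)=-\varphi\leq0$. Then $e$ can be replaced by a circular arc $e'$ along the other diagonal so that the triangulation remains geometric, and $\theta(e')=\varphi$.

Moreover, there are $A,B\geq0$ with $A+B=\varphi$ such that the inclinations of one pair of opposite sides of the quadrilateral increase by $A$, and those of the other pair increase by $B$.
\end{lem}

\begin{proof}
The two inclinations of $e$ satisfy
\begin{equation}\label{sum}
\alpha+\alpha'=\pi+\varphi .
\end{equation}
By Definition \ref{tri} they cannot belong to the same face, so $e$ is a diagonal of a quadrilateral $Q=T\cup T'$. Put $Q$ in standard position. Denote the inclinations of the sides $p\infty$, $q\infty$, $0p$, $0q$ by $\alpha_1,\alpha_2,\alpha_3,\alpha_4$. Thus $\alpha_1,\alpha_3$ belong to $T$, and $\alpha_2,\alpha_4$ belong to $T'$.

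Suppose $\varphi>0$. The straight triangle with vertices $0,p,q$ has angle $\pi-\varphi$ at $0$. Let $A$ and $B$ be its angles at $p$ and $q$. Let $D_1$ be the half-plane bounded by the line $pq$ that does not contain $0$, and let $D_2$ be the bounded disk whose boundary passes through $0,p,q$. If $\varphi=0$, set $A=B=0$ and let $D_1=D_2$ be the common circumdisk of $T$ and $T'$.

We use $D_1$ as the circumdisk for the vertices $p,q,\infty$, and $D_2$ for the vertices $0,p,q$. The line $pq$ meets the line $0p$ at angle $A$ and the line $0q$ at angle $B$. By the tangent--chord theorem, $\partial D_2$ meets the chord $0p$ at angle $B$ and the chord $0q$ at angle $A$. Measured from the new circles, the four sides therefore have inclinations
\[
\alpha_1+A,\quad \alpha_2+B\quad\text{in }D_1,\qquad\qquad \alpha_3+B,\quad \alpha_4+A\quad\text{in }D_2 .
\]
Let $M_1$ be the larger number in the first pair, and $M_2$ the larger in the second.

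\smallskip
\noindent\textit{Claim. We have $M_1<\pi$, $M_2<\pi$ and $M_1+M_2<\pi+\varphi$.}

\smallskip
\noindent\textit{Proof of claim.} By Definition \ref{tri},
\[
\alpha_1,\alpha_3<\pi-\alpha,\qquad \alpha_2,\alpha_4<\pi-\alpha'.
\]
By Equation \eqref{sum}, both $\alpha$ and $\alpha'$ exceed $\varphi$. This gives $M_1,M_2<\pi$.

There are four possible values of $M_1+M_2$. Two of them are $\alpha_1+\alpha_3+\varphi$ and $\alpha_2+\alpha_4+\varphi$, which are less than $\pi+\varphi$ by Definition \ref{tri}. The other two are $\alpha_1+\alpha_4+2A$ and $\alpha_2+\alpha_3+2B$. Each of these is less than $2\pi-\alpha-\alpha'+2\varphi=\pi+\varphi$. \hfill$\qed$

\smallskip
By the claim, we can choose
\[
\beta_1\in(0,\pi-M_1),\qquad \beta_2\in(0,\pi-M_2),\qquad \beta_1+\beta_2=\pi-\varphi .
\]
The intersection $D_1\cap D_2$ is a lune of angle $\pi-\varphi$ with vertices $p$ and $q$. It contains a circular arc $e'$ from $p$ to $q$ with inclination $\beta_1$ in $D_1$ and $\beta_2$ in $D_2$.

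The choice of $\beta_1$ and $\beta_2$ gives all the inequalities of Definition \ref{tri} that involve $e'$. The remaining two are
\[
(\alpha_1+A)+(\alpha_2+B)<2\pi-\alpha-\alpha'+\varphi=\pi
\]
and, in the same way, $(\alpha_3+B)+(\alpha_4+A)<\pi$. We thus have two circular triangles on opposite sides of $e'$.

By Lemma \ref{quad} their union is a Jordan domain. It has the same boundary as $Q$ and lies on the same side of the half-line $p\infty$, so it equals $Q$. Finally, $\theta(e')=\pi-\beta_1-\beta_2=\varphi$.
\end{proof}

\noindent\textit{Remark.} The numbers $A$, $B$, $\pi-\varphi$ are the dihedral angles of the ideal tetrahedron with vertices $0,p,q,\infty$. The flip layers this tetrahedron on a pleated surface, as in \cite{Gue}.

\subsection{Bending along an arc}
For a geometric triangulation $\tau$ and an arc $a$, define
\[
b_\tau(a)=\sum_{e\in\tau}\theta(e)\,\iota(a,e).
\]
If $a$ is an edge of $\tau$, then $b_\tau(a)=-\theta(a)$.

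\begin{prop}\label{mono}
If $\tau'$ is obtained from $\tau$ by the flip of Lemma \ref{flip}, then $b_{\tau'}(a)\geq b_\tau(a)$ for every arc $a$.
\end{prop}

\begin{proof}
Fix a lift $\tilde a$, and abbreviate $\iota(\tilde a,\cdot)$ to $\iota(\cdot)$. By Lemma \ref{flip}, the difference $b_{\tau'}(a)-b_\tau(a)$ is a sum over the lifts of the flipped quadrilateral, with finitely many non-zero terms. An edge that borders two such lifts receives a change from each.

Consider a lift with diagonals $d,d'$ and sides $s_1,\dots,s_4$ in cyclic order, where the inclinations of $s_1$ and $s_3$ increase by $A$. Its term is
\[
\varphi\big(\iota(d)+\iota(d')\big)-A\big(\iota(s_1)+\iota(s_3)\big)-B\big(\iota(s_2)+\iota(s_4)\big).
\]
Since $\varphi=A+B$ and $A,B\geq0$, it suffices to show that
\begin{equation}\label{ptolemy}
\iota(d)+\iota(d')\geq \iota(s_j)+\iota(s_{j+2})\qquad\text{for }j=1,2 .
\end{equation}

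Represent all these arcs by geodesics, as in \S2.4. If $\tilde a$ misses the interior of the quadrilateral, the left side of \eqref{ptolemy} is $0$ and the right side is at most $0$. If $\tilde a$ is a diagonal, both sides are $0$. In every other case $\tilde a$ crosses at least one diagonal and equals neither, so the left side is at least $1$. The right side exceeds $1$ only if $\tilde a$ crosses two opposite sides, and then it crosses both diagonals.
\end{proof}

\subsection{Counting the flips}

\begin{proof}[Proof of Theorem \ref{thm1}]
The first assertion is Lemma \ref{flip}. Let $\tau=\tau_0,\tau_1,\dots$ be a sequence of flips of edges with negative bending angle, and write $b_n=b_{\tau_n}$.

If an arc $a$ is removed in passing from $\tau_n$ to $\tau_{n+1}$, then $b_n(a)>0$. If it is created in that step, then $b_{n+1}(a)<0$. By Proposition \ref{mono}, an arc that has been removed is never created afterwards. Hence the created arcs are pairwise distinct, none of them belongs to $\tau$, and each satisfies $b_0(a)<0$.

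Let $a$ be a created arc, in minimal position with respect to $\tau$, and suppose it has $m\geq1$ crossings. By Equation \eqref{corner}, every inclination in $\tau$ is less than $\pi-\varepsilon$. Equation \eqref{open} gives
\[
0>b_0(a)>\pi-2(\pi-\varepsilon)+(m-1)\varepsilon=(m+1)\varepsilon-\pi .
\]
Thus $m+1<\pi/\varepsilon$.

It remains to count the arcs with this property. There are $2E$ corners. An arc is determined by its initial corner and its $m-1$ left or right turns, so there are at most $E\cdot 2^m$ arcs for each $m$. Summing over $m$ gives the first bound in \eqref{bound}.

A simple arc is also determined by its two end corners and its intersection numbers with the edges, since these determine its segments in each face. Each intersection number takes fewer than $\pi/\varepsilon$ values. This gives the second bound.
\end{proof}

\section{The grafting lamination and Theorems \ref{thm2} and \ref{thm3}}

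From now on $S$ is a closed projective surface of genus $g\geq1$. We write $Y=S\setminus V$, and let $(X,\lambda)$ be the pair given by Theorem \ref{thurston}.

\subsection{The ends of $X$}
Near $v\in V$, choose a projective coordinate $z$ with $z(v)=\infty$, defined on a closed disk $\{|z|\geq R\}$ that contains no other point of $V$. Let $N$ be a component of the preimage in $\widetilde Y$ of $\Omega=\{R<|z|<\infty\}$. Normalize $\dev$ to agree with $z$ on $N$. Then $\dev:N\to\Omega$ is a universal covering. Its deck group is generated by a peripheral element $h$ with trivial holonomy.

\begin{lem}\label{near}
If a round disk $D\subset\widetilde Y$ meets $N$, then $(\dev|_D)^{-1}$ maps $\dev(D)\cap\Omega$ into $N$. Consequently $\infty\notin\dev(D)$, and $D$ has no ideal point in $\Omega$.
\end{lem}

\begin{proof}
The set $\dev(D)\cap\Omega$ is connected, so the first statement follows from unique path lifting. This set then contains no essential loop of $\Omega$, which shows that $\infty\notin\dev(D)$. Near a point of $\partial\dev(D)\cap\Omega$, the inverse extends because $N\to\Omega$ is a covering.
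\end{proof}

\begin{lem}\label{cusp}
The surface $X$ is complete and has finite area. At least one leaf of $\lambda$ enters each cusp.
\end{lem}

\begin{proof}
Take $x\in N$ with $|\dev(x)|>2R$, and let $D$ be the maximal disk whose core contains $x$. By Lemma \ref{near}, $\dev(D)$ is a bounded disk or a half-plane, and its finite ideal points lie in $\{|z|\leq R\}$. The geodesic between two such points lies in the Euclidean disk having them as a diameter. So the hull of the finite ideal points lies in $\{|z|\leq 2R\}$.

It follows that $\dev(D)$ is a half-plane and $\infty$ is an ideal point. The core contains the geodesic ray from $x$ to $\infty$, and a tail of this ray lies in $N$. Let $c(t)$ be its image under $\kappa$, parametrized by arclength. By Theorem \ref{thurston}(c), $\beta\circ c$ is an upward vertical ray in the upper half-space model of $\HH^3$.

A point of $N$ with $|z|=r\geq 2R$ lies in a half-plane in $N$, at distance $r-R$ from its boundary. By Theorem \ref{thurston}(b), $\kappa$ takes one turn around the circle $|z|=r$ to a path of length at most $2\pi r/(r-R)\leq4\pi$. Thus $c$ and $h\cdot c$ stay at bounded distance, and $h$ fixes the endpoint of $c$.

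Suppose that $h$ is hyperbolic, with translation length $\ell>0$. For one choice of sign, the distance from $h\cdot c(t)$ to $c(t\pm\ell)$ then tends to $0$. The logarithm of the height of $\beta$ is an $h$-invariant $1$-Lipschitz function, and its value at $c(t)$ is $t$ plus a constant. This forces $\ell=0$, a contradiction. So every peripheral element is parabolic, which proves the first statement.

If no leaf entered a cusp, the holonomy of $Y$ around that cusp would be parabolic, whereas it is trivial.
\end{proof}

\subsection{Delaunay triangulations}

\begin{prop}\label{del}
Let $\tau$ be a geometric Delaunay triangulation of $(S,V)$. Then $\lambda=\sum_{e\in\tau}\theta(e)\,e$, and the leaves of $\lambda$ cut $X$ into ideal polygons with finitely many sides.
\end{prop}

\begin{proof}
Develop the faces around a vertex $v$, with $v$ at $\infty$. The other endpoints $z_j$ of the successive edges $e_j$ at $v$ form a periodic sequence, and
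\begin{equation}\label{link}
X(e_j)=\frac{z_{j+1}-z_j}{z_j-z_{j-1}} .
\end{equation}
Hence $\prod_j|X(e_j)|=1$. Gluing ideal triangles in the pattern of $\tau$, with shears $\log|X(e)|$, therefore gives a complete surface $X'$ of finite area. Let $\lambda'=\sum\theta(e)\,e$ and $Y'=\Gr_{\lambda'}X'$. We shall show that $Y\cong Y'$.

The edges have the same cross-ratios in $Y$ and $Y'$. We can therefore normalize the developing map $\dev'$ of $Y'$ so that corresponding vertices have the same images. For a lifted face $T$, let $D'_T\subset\widetilde{Y'}$ be the maximal disk whose core contains the corresponding ideal triangle. Its image is the circumdisk of $T$. Define
\[
F=(\dev'|_{D'_T})^{-1}\circ\dev\qquad\text{on }T .
\]

Suppose that $T$ and $T'$ share an edge $e$. If $\theta(e)=0$, then $D'_T=D'_{T'}$. If $0<\theta(e)<\pi$, both disks contain the arc bisecting the lune inserted along $e$. In either case $\dev'$ is injective on their union, so the two definitions of $F$ agree on $e$. Thus $F$ descends to a local projective isomorphism $Y\to Y'$ that induces an isomorphism of fundamental groups.

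The sides of a circular triangle are equidistant curves in its circumdisk. So the triangle lies within bounded distance of the ideal triangle with the same vertices. By Theorem \ref{thurston}(b), points tending to a vertex are carried by $F$ and the collapsing map into a cusp of $X'$. Hence $F$ is proper. It is therefore a covering, and so an isomorphism. The uniqueness in Theorem \ref{thurston} gives $(X,\lambda)=(X',\lambda')$.

A component of $X\setminus\lambda$ consists of finitely many triangles glued along edges with $\theta(e)=0$. By Equation \eqref{closed}, its dual graph has no cycle. So it is an ideal polygon.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
The implication $(1)\Rightarrow(2)$ is Theorem \ref{thm1}.

\smallskip
\noindent$(2)\Rightarrow(3)$. An empty disk lifts to $\widetilde Y$, where it lies in a maximal disk $D$. By Proposition \ref{del}, the core of $D$ is an ideal polygon or a geodesic, and its finitely many ends run into points of $V$. By Lemma \ref{near}, the map $D\to S$ extends continuously to each of these ideal points. It extends to the other boundary points by definition. The closed disk thus maps continuously to $S$, and its lifts to $\widetilde S$ are compact.

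\smallskip
\noindent$(3)\Rightarrow(4)$. An immersed Hopf annulus of angle $\pi$ in $Y$ lifts to a projective map from a half-plane to $\widetilde S$. Its composition with the developing map is M\"obius, so its image is an empty disk. This disk is invariant under a deck transformation of infinite order, and so it is not relatively compact.

\smallskip
\noindent$(4)\Rightarrow(1)$. Let $\Gamma$ be the union of the non-compact isolated leaves of $\lambda$. By \S2.2 and Lemma \ref{cusp}, we may view $\Gamma$ as a finite graph in $S$ with an edge at every point of $V$.

\smallskip
\noindent\textit{Step 1: The graph $\Gamma$ cuts $X$ into ideal polygons.}
Suppose that a component of $X\setminus\Gamma$ is not simply connected. Its completion has finite area, and its boundary consists of bi-infinite geodesics. It therefore has a \textit{crown}, that is, an annulus bounded by a closed geodesic on one side and by a chain of these boundary geodesics on the other. A geodesic entering the crown from the closed geodesic either crosses the chain or runs into one of its cusps. So no leaf of $\lambda$ meets the interior of the crown.

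A lift of the crown then lies in a plaque that is invariant under a hyperbolic element $h\in\pi_1(X)$. By Theorem \ref{thurston}(b), the corresponding maximal disk $D$ is $h$-invariant, and $h$ acts on it as a hyperbolic isometry. Then $D/\langle h\rangle\to Y$ is an immersed Hopf annulus of angle $\pi$, contrary to (4). This proves Step 1. It follows that $\lambda$ is supported on $\Gamma$, and that $\Gamma$ is connected.

\smallskip
\noindent\textit{Step 2: Every weight is less than $\pi$.}
Develop around $v\in V$ with $v$ at $\infty$. Near $\infty$ the plaques are half-strips, and the lunes are sectors whose angles are the weights $\theta_j$. Together they cover a punctured neighborhood of $\infty$ once, so $\sum\theta_j=2\pi$. The finite endpoints of the leaves form a closed polygon with non-zero sides and exterior angles $\theta_j$.

If some $\theta_j\geq\pi$, the directions of the sides lie in a closed half-circle. The polygon can then close up only if it has exactly two sides, in opposite directions. In that case $v$ has degree two and both weights at $v$ equal $\pi$. By connectedness the same holds at every vertex, so $\Gamma$ is a circle whose complement is a union of disks. This gives $\chi(S)>0$, which contradicts $g\geq1$.

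\smallskip
\noindent\textit{Step 3: Construction of the triangulation.}
Cut $Y$ along the arcs that bisect the lunes. Each piece is a plaque with half-lunes attached. It lies in the maximal disk of the plaque, and a side coming from a leaf of weight $\theta$ has inclination $(\pi-\theta)/2\in(0,\pi/2)$.

Normalize this disk to be the upper half-plane, with vertices $x_0<\dots<x_k$ and $\infty$. Choose $\eta>0$ such that $2k\eta$ is less than every weight. For $0<j<k$, draw the half-line from $x_j$ in the direction $\pi/2-j\eta$.

Two consecutive half-lines have inclinations $\pi/2+j\eta$ and $\pi/2-(j+1)\eta$ in the face between them, and these sum to $\pi-\eta$. Every other pair of sides of a face includes a side of the piece, so its inclinations sum to less than $\pi$ by the choice of $\eta$. The half-lines thus cut the piece into circular triangles, and we obtain a geometric triangulation of $(S,V)$. \qed

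\begin{cor}\label{generic}
Let $g\geq2$. For almost every projective structure on $S$, the conditions of Theorem \ref{thm2} hold for every $V$. There are also projective structures on $S$, and sets $V$ of every positive cardinality, for which they fail.
\end{cor}

\begin{proof}
If (4) fails, some non-trivial element of $\pi_1(S)$ has holonomy with real squared trace. For each element, the squared trace is a holomorphic function on the connected manifold of projective structures, and it is non-constant on the Fuchsian ones. So it is real only on a set of measure zero, and there are countably many elements.

For the second statement, graft a hyperbolic surface along a simple closed geodesic with weight at least $\pi$, and choose $V$ outside the inserted annulus.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
The first statement is Proposition \ref{del}. By the same proposition, any two geometric Delaunay triangulations subdivide the same polygons by diagonals with $\theta(e)=0$. Two triangulations of a polygon are joined by flips. By Lemma \ref{flip} with $\varphi=0$, each such flip preserves the class of geometric Delaunay triangulations. Finally, Theorem \ref{thm1} joins any geometric triangulation to a Delaunay one. \qed

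\medskip

\noindent\textit{Remark.} Together with Proposition \ref{mono}, this gives an extremal property of the grafting lamination: $b_\tau(a)\leq\iota(a,\lambda)$ for every geometric triangulation $\tau$ and every arc $a$, with equality when $\tau$ is Delaunay.

\section{Cross-ratio systems}

In this last section we consider the input in the form used in \cite{Lam} and \cite{DPP}.

\subsection{A linear criterion}
A \textit{cross-ratio system} on a triangulation $\tau$ assigns to each edge a number $X(e)\in\C^\ast$ with argument $\theta(e)\in(-\pi,\pi)$. The successive edges $e_1,\dots,e_d$ at each vertex are required to satisfy
\begin{equation}\label{vertex}
\sum_{j=1}^d\theta(e_j)=2\pi,\qquad \prod_{j=1}^dX(e_j)=1,\qquad \sum_{k=1}^d\prod_{j=1}^kX(e_j)=0 .
\end{equation}

\begin{prop}\label{linear}
A cross-ratio system comes from a geometric triangulation of a closed projective surface if and only if positive numbers $\alpha$ can be assigned to the sides of the faces so that
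\begin{itemize}
\item[(i)] the two numbers at each edge $e$ have sum $\pi-\theta(e)$, and
\item[(ii)] any two numbers in the same face have sum less than $\pi$.
\end{itemize}
\end{prop}

\begin{proof}
The inclinations of a geometric triangulation satisfy (i) and (ii). Conversely, take circular triangles with the given inclinations. In standard position, the gluing along $e$ is determined up to a dilation, and we choose it so that $|q/p|=|X(e)|$. By Lemma \ref{quad} and (i), the cross-ratio is then $X(e)$.

Develop around a vertex placed at $\infty$. By Equation \eqref{link} and the last two conditions in \eqref{vertex}, the sequence $z_j$ has period $d$. So the holonomy around the vertex is trivial. By Equation \eqref{closed} and the first condition in \eqref{vertex}, the corners at the vertex have total angle $2\pi$. Hence the faces cover a neighborhood of $\infty$ exactly once, and the projective structure extends over the vertex.
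\end{proof}

\subsection{An infinite sequence of flips}

\begin{prop}\label{example}
There is a cross-ratio system on a torus with two vertices for which the flip algorithm has exactly one possible move at each step, and never terminates.
\end{prop}

\begin{proof}
Fix $t>1$ and $\psi\in(0,2\pi)$, and set $u_j=t^j$ and $w_j=t^je^{i\psi}$. Consider the annulus $\{0\leq\arg z\leq\psi\}/\langle z\mapsto tz\rangle$. Let $e_n$ be the arc from $u_0$ to $w_n$ within the sector. The arcs $e_n$ and $e_{n+1}$, together with the two boundary loops, triangulate the annulus. Put
\[
x_n=\arg\big(1-t^{-n}e^{-i\psi}\big)\in(-\pi,\pi).
\]

Suppose first that $\psi<\pi$. The edges can then be drawn straight, and $x_n$ is the angle at $w_n$ of the triangle $0u_0w_n$. The inclination of a side of a straight triangle equals the opposite angle. This gives
\begin{equation}\label{ann}
\theta(e_n)=\pi-\psi-2x_{n+1},\qquad \theta(e_{n+1})=\psi-\pi+2x_n ,
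\end{equation}
and the angle opposite each boundary loop is $x_n-x_{n+1}$. For general $\psi$ the same computation applies with signed angles, so these expressions give the arguments of the cross-ratios modulo $2\pi$.

Now take $S=\C^\ast/\langle z\mapsto tz\rangle$ and $V=\{u_0,w_0\}$, with $\pi<\psi<2\pi$. The torus is the union of a wide annulus of angle $\psi$ and a narrow annulus of angle $\psi'=2\pi-\psi<\pi$. For the narrow annulus, the corresponding angles $x'_m$ decrease from $\pi-\psi'$ to $0$. Choose $m$ with $2x'_{m+1}\leq\pi-\psi'\leq2x'_m$, and fix the $m$-th triangulation of this annulus. By Equation \eqref{ann}, its two interior edges have $\theta\in[0,\pi)$.

Let $\tau_n$ be the triangulation of $S$ that uses $e_n$ and $e_{n+1}$ in the wide annulus, with the cross-ratios of its developed vertices. Each loop has argument
\[
\pi-(x'_m-x'_{m+1})-(x_n-x_{n+1}).
\]
Since $x_n\to0$, for all large $n$ this lies in $(0,\pi)$, and Equation \eqref{ann} gives
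\[
-\pi<\theta(e_n)<0<\theta(e_{n+1})<\pi .
\]

These arguments sum to $2\pi$ at each vertex. The other two conditions in \eqref{vertex} follow from Equation \eqref{link}. So $\tau_n$ carries a cross-ratio system for every large $n$, and $e_n$ is its only edge with negative argument. Flipping $e_n$ replaces it by $e_{n+2}$ and produces $\tau_{n+1}$.
\end{proof}

\end{document}
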